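\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\nG}{\overline{\Gamma}}
\newcommand{\nd}{\overline{d}}
\newcommand{\dodd}{d_{\mathrm{odd}}}
\DeclareMathOperator{\dist}{dist}

\title{Degree sums and perfect matchings in multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Let $H$ be a $k$-partite $k$-uniform hypergraph whose vertex classes each have size $n$, and split the classes into two groups $I$ and $J$. Aharoni, Georgakopoulos and Spr\"ussel conjectured that $H$ has a perfect matching if every $I$-tuple has more than half of its possible degree and every $J$-tuple has at least half. We prove this for every $k$ and all large $n$, by removing the error term from a theorem of Pikhurko and identifying the extremal hypergraphs. We also settle, for large $n$, the stronger Ore-type conjecture of the same authors. It is true if both groups contain at most two classes, and false otherwise. In the latter case the correct threshold exceeds the conjectured one by a term of order $n^{-3/2}$, whose leading constant we determine.
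\end{abstract}

\maketitle

\section{Introduction}

One of the first consequences of Hall's theorem is the following degree-sum condition.

\begin{fact} \label{fact:graphs}
Let $G$ be a bipartite graph with vertex classes $X$ and $Y$ of size $n$. If $\deg(x)+\deg(y) \geq n$ whenever $x \in X$ and $y \in Y$ are non-adjacent, then $G$ has a perfect matching.
\end{fact}

In this paper we determine how far Fact~\ref{fact:graphs} extends to large multipartite hypergraphs. A \emph{$k$-partite $k$-graph} $H$ has disjoint \emph{vertex classes} $V_1, \dots, V_k$, and each of its edges consists of one vertex from each class. It is \emph{$n$-balanced} if all classes have size $n$. A \emph{perfect matching} is a set of edges which partitions the vertex set. Let $[k] = I \cup J$ be a partition into non-empty sets. An \emph{$I$-tuple} consists of one vertex of $V_i$ for each $i \in I$, and $J$-tuples are defined similarly. Writing $\deg$ for the number of edges containing a set, we normalise the degrees of an $I$-tuple $x$ and a $J$-tuple $y$ by
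$$d(x) := \deg(x)/n^{|J|} \quad \mbox{and} \quad d(y) := \deg(y)/n^{|I|}.$$
Let $d_I(H)$ and $d_J(H)$ be the least values of $d(x)$ and $d(y)$ respectively, and let
$$\sigma_I(H) := \min\{d(x)+d(y) : x \cup y \notin E(H)\},$$
with $\min \emptyset = \infty$. So $\sigma_I(H) \geq d_I(H)+d_J(H)$.

Aharoni, Georgakopoulos and Spr\"ussel~\cite[Conjecture 1]{AGS} conjectured that $H$ has a perfect matching whenever $d_I(H) > 1/2$ and $d_J(H) \geq 1/2$. They also proposed the stronger conjecture that $\sigma_I(H) > 1$ is enough. The inequalities must be strict because of the following construction, which goes back to K\"uhn and Osthus~\cite{KO}.

\begin{example}[Divisibility barrier] \label{ex:div}
Choose a set $W \subseteq V_1 \cup \dots \cup V_k$ of odd size, and include every possible edge which has an even number of vertices in $W$. No matching covers $W$. If $|W \cap V_i| = |W \cap V_j| = n/2$ for some $i \in I$ and $j \in J$, which can be arranged whenever $k \geq 3$ and $n$ is even, then $d_I(H) = d_J(H) = 1/2$.
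\end{example}

Our first result proves the first conjecture for large $n$. It allows the two minimum degrees to be divided in any proportion, and it describes the case of equality.

\begin{theorem} \label{thm:min}
For every $k \geq 3$ there is an $n_0$ with the following property. Let $[k] = I \cup J$ be a partition into non-empty sets, and let $H$ be an $n$-balanced $k$-partite $k$-graph with $n \geq n_0$ and
$$d_I(H)+d_J(H) \geq 1.$$
Then $H$ has a perfect matching, unless $H$ is a divisibility barrier and $d_I(H) = d_J(H) = 1/2$.
\end{theorem}

The conjectured bound is tight for odd $n$ too. Indeed, if $|W \cap V_i| = (n \pm 1)/2$ for every $i$ in Example~\ref{ex:div}, then $I$-tuples have degree $(n^{|J|} \pm 1)/2$ and $J$-tuples have degree $(n^{|I|} \pm 1)/2$.

In view of Fact~\ref{fact:graphs}, it is natural to expect the stronger conjecture to hold as well. The next construction shows that it does not. It adds to a divisibility barrier some edges which have the wrong parity, but which are too wasteful to appear in a perfect matching.

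\begin{example}[Mixed barrier] \label{ex:mixed}
Choose a non-empty set $U \subseteq \bigcup_{j \in J} V_j$ and, for one $i \in I$, a set $U' \subseteq V_i$ of size $|U|-1$. For an $I$-tuple $x$ and a $J$-tuple $y$, give $x \cup y$ the weight $|y \cap U| - |x \cap U'|$, and make it an edge of $H$ unless its weight is $\pm 1$. Every edge has weight $0$ or at least $2$, whereas a perfect matching would have total weight $1$. So $H$ has no perfect matching.

Let $\pi_1$ and $\pi_{\geq 3}$ be the proportions of $J$-tuples with exactly one and with at least three vertices in $U$. A non-edge of the form $x \cup y$ with $x \cap U' = \emptyset$ has $d(x) = 1-\pi_1$ and $d(y) = |U'|/n$. Any other non-edge has $d(x) = \pi_1+\pi_{\geq 3}$ and $d(y) = 1-|U'|/n$. Hence
\begin{equation} \label{eq:mixed}
\sigma_I(H) \geq 1+\min\{g,\ \pi_{\geq 3}-g\}, \quad \mbox{where } g := |U'|/n - \pi_1.
\end{equation}
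For instance, let $k=4$, $I = \{1\}$ and $n = 15$, and let $U$ have $2$, $2$ and $1$ vertices in $V_2$, $V_3$ and $V_4$. Then $\pi_1 = 897/3375$, $\pi_{\geq 3} = 4/3375$ and $|U'|/n = 900/3375$, so $\sigma_I(H) > 1$.
\end{example}

Our second result shows that mixed barriers are asymptotically extremal. For $\ell \geq 2$ put
$$c_\ell := \frac{\ell-2}{12\sqrt{\ell(\ell-1)}},$$
and note that $c_\ell$ increases with $\ell$.

\begin{theorem} \label{thm:ore}
Fix $k \geq 3$ and a partition $[k] = I \cup J$ into non-empty sets, and let $\ell := \max\{|I|,|J|\}$. Let $f(n)$ be the maximum of $\sigma_I(H)$ over all $n$-balanced $k$-partite $k$-graphs $H$ with no perfect matching.
\begin{enumerate}[(i)]
\item If $\ell = 2$, then $f(n) \leq 1$ for all sufficiently large $n$.
\item If $\ell \geq 3$, then $f(n) = 1+(c_\ell+o(1))\,n^{-3/2}$.
\end{enumerate}
\end{theorem}

So for large $n$ the stronger conjecture holds precisely when $|I|, |J| \leq 2$. By Example~\ref{ex:div}, equality holds in (i) for even $n$.

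The closest earlier result is due to Pikhurko~\cite[Theorem 3]{Pik}, who proved an approximate form of Theorem~\ref{thm:min}.

\begin{theorem}[\cite{Pik}] \label{thm:pik}
For each $k$ there is a constant $C$ such that, for large $n$, every $n$-balanced $k$-partite $k$-graph $H$ with $d_I(H)+d_J(H) \geq 1+C\sqrt{(\log n)/n}$ has a perfect matching.
\end{theorem}

In addition, Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} showed that $\sigma_I(H) \geq 1$ guarantees a perfect \emph{fractional} matching.

\subsection{Wider context}

Most work on degree conditions in $k$-partite $k$-graphs concerns either $(k-1)$-tuples or single vertices. For $(k-1)$-tuples, K\"uhn and Osthus~\cite{KO} showed that the threshold for a perfect matching is $(1/2+o(1))n$. Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} proved that degree greater than $n/2$ into one class and at least $n/2$ into another suffices. For large $n$, Lu, Wang and Yu~\cite{LWYu} characterised the $k$-graphs with no perfect matching in which all of these degrees are at least $\lfloor n/2 \rfloor$. Han, Zang and Zhao~\cite{HZZ} and Bowtell and Mycroft~\cite{BM} between them proved that, for large $n$, degree at least $a_i$ into each class $V_i$ gives a matching of size $\min\{n-1, \sum_i a_i\}$.

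For single vertices, the exact threshold for large $n$ was found by Lo and Markstr\"om~\cite{LM} for $k=3$, by Lu, Wang and Yuan~\cite{LWYuan} for $k=4$, and recently by Han, Lu, Wang and Yuan~\cite{HLWY} for all larger $k$. The last paper answers a different question from~\cite{AGS}. These results do not cover our setting. The vertex degree threshold is at least $(5/9-o(1))n^{k-1}$, whilst the hypothesis of Theorem~\ref{thm:min} permits vertices of degree $O(n^{k-2})$.

\subsection{Main ideas} \label{sec:ideas}

We build on the strategy of Bowtell and Mycroft~\cite{BM}. They fix a partition of $V_2 \cup \dots \cup V_k$ into $(k-1)$-tuples, and cover the few vertices of $V_1$ which it serves badly by a rainbow matching in their links. They then insert this matching into the partition, which disturbs it only slightly, and finish with Hall's theorem. We partition both groups of classes into tuples, and call the result a \emph{frame}. As in~\cite{KO, Pik} the initial frame is random. The task is to find a small set of tuples whose insertion makes Hall's condition hold.

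\medskip \noindent {\bf Tuples of small degree.} If some tuple has normalised degree at most $(\log^2 n)/n$, then the degree-sum condition forces the tuples of small degree to be rare. We can remove from the frame all of them except a few which are unavoidable, and we cover these by a rainbow matching (Section~\ref{sec:small}).

\medskip \noindent {\bf Balancing a colouring.} Otherwise, we show that Hall's condition can fail in a typical frame in only two ways. This yields a red/blue colouring of the tuples such that a perfect matching exists once some typical frame has equally many red $I$-tuples and red $J$-tuples (Section~\ref{sec:colour}). We try to achieve this by exchanging vertices between tuples (Section~\ref{sec:balance}). If many exchanges affect the count, then only a divisibility barrier can stop us. If few do, then the colouring is nearly a linear function of the vertices. We then prescribe exactly which of the exceptional tuples appear in the frame, and the problem becomes a question about a sumset of integers. Mixed barriers arise when the target lies in a gap next to one end of this sumset.

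\subsection{Notation}

We fix $k \geq 3$, $I$ and $J$, and let $H$ be an $n$-balanced $k$-partite $k$-graph with $n$ large. Implicit constants depend only on $k$. The sets $X$ of $I$-tuples and $Y$ of $J$-tuples are the two \emph{sides}, and from now on a \emph{tuple} is a member of $X \cup Y$. We also speak of the vertex classes on a side. Let $\mu$ be the measure on $X \cup Y$ which is the uniform probability measure on each side. The \emph{density} of a set $R$ of tuples at a vertex $v$ is the proportion of the tuples containing $v$ which lie in $R$. Our greedy arguments use the fact that the tuples containing $v$ have measure $1/n$, and that a proportion at most $1/n$ of them contain any other given vertex.

Tuples $x \in X$ and $y \in Y$ are \emph{adjacent} if $x \cup y \in E(H)$. We write $\Gamma(w)$ for the set of neighbours of a tuple $w$, and $\nG(w)$ for its set of non-neighbours on the opposite side. Thus $\mu(\Gamma(w)) = d(w)$, and we put $\nd(w) := 1-d(w)$. The condition $\sigma_I(H) \geq 1$ says that
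\begin{equation} \label{eq:ore}
\nd(w') \leq d(w) \quad \mbox{whenever } w' \in \nG(w).
\end{equation}
We always write $\delta := \min\{d_I(H), d_J(H)\}$ and $s := \delta n$.

\section{Frames and switches} \label{sec:frames}

A \emph{frame} $F$ is a partition of $V(H)$ into $n$ tuples from $X$ and $n$ tuples from $Y$. An \emph{obstruction} in $F$ is a pair of sets $S \subseteq F \cap X$ and $T \subseteq F \cap Y$ with $|S|+|T| = n+1$ such that no member of $S$ is adjacent to a member of $T$. By Hall's theorem, if $H$ has no perfect matching then every frame has an obstruction.

A \emph{switch} takes two disjoint tuples on the same side and exchanges their vertices in one class. Given a frame and a set $P$ of pairwise-disjoint tuples, we can \emph{insert} $P$, that is, pass to a frame containing $P$, using at most one switch for each vertex covered by $P$. To do this we assemble the members of $P$ one at a time, doing nothing for those already present.

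Random frames are always uniform, and \emph{almost all} frames means all but a proportion $n^{-\omega(1)}$. We begin with a concentration inequality, essentially that of Kiselev and Kupavskii~\cite{KK}. We derive it from the permanent inequality of Carlen, Lieb and Loss~\cite[Theorem 1.1]{CLL}, which states that for non-negative functions $h_1, \dots, h_n$ on $[n]$ and a uniformly random permutation $\pi$ we have
$$\Ex \prod_{j \in [n]} h_j(\pi(j)) \leq \prod_{j \in [n]} \Big(\frac1n \sum_{v \in [n]} h_j(v)^2\Big)^{1/2}.$$

\begin{proposition} \label{prop:conc}
If $R$ is a subset of one side, $F$ is a random frame and $t>0$, then
$$\Prob\big(\big||F \cap R| - n\mu(R)\big| \geq t\big) \leq 2\exp\Big(-\frac{t^2}{4(n\mu(R)+t)}\Big).$$
\end{proposition}

\begin{proof}
Say $R \subseteq X$. Generate $F$ by ordering the classes independently at random. Applying the permanent inequality to one class after another gives $\Ex \prod_{x \in F \cap X} h(x) \leq (\int_X h^2 \, d\mu)^{n/2}$ for every non-negative $h$. In particular, for all real $\lambda$,
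$$\Ex\, e^{\lambda |F \cap R|/2} \leq \big(1+\mu(R)(e^\lambda-1)\big)^{n/2} \leq \exp\big(\tfrac12 n\mu(R)(e^\lambda-1)\big).$$
So $|F \cap R|/2$ obeys the Chernoff bounds for a Poisson variable of mean $n\mu(R)/2$, and these give the result.
\end{proof}

Next we show that one can move between frames whilst avoiding any very small family.

\begin{proposition} \label{prop:connect}
Any family which contains almost all frames has a subfamily $\mathcal{C}$, also containing almost all frames, such that any two members of $\mathcal{C}$ are joined by a sequence of switches which stays within $\mathcal{C}$.
\end{proposition}

\begin{proof}
Generate two independent random frames by ordering the classes at random. Transform the first into the second in $kn$ steps, by going through the classes and positions in turn and switching the correct vertex into the current position if necessary. This procedure commutes with relabelling the vertices within each class, so every intermediate frame is uniformly distributed. Hence with probability $1-n^{-\omega(1)}$ the whole sequence lies in the given family. This probability is at most the sum of the squares of the probabilities of the connected components of the family, so we may take $\mathcal{C}$ to be the largest component.
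\end{proof}

The last proposition of this section lets us insert some tuples and exclude others. It uses a standard cyclic exchange (compare~\cite{DH, LWYu}).

\begin{proposition} \label{prop:repair}
Let $P$ be a set of $o(n)$ pairwise-disjoint tuples, and let $R$ be a set of tuples with density at most $1/(2k)$ at every vertex not covered by $P$. For every frame $F$ there is a frame $F' \supseteq P$ with $F' \cap R \subseteq P$ and $|F' \sm F| = O(|P|+|F \cap R|)$.
\end{proposition}

\begin{proof}
First insert $P$. Suppose that the current frame contains some $x^0 \in R \sm P$, say in $X$. Let $a := |I|$, index the classes on this side by $\mathbb{Z}_a$, and choose $x^1, \dots, x^{a-1}$ independently and uniformly from the $I$-tuples of the frame. For $j \in \mathbb{Z}_a$ let $z^j$ be the tuple whose vertex in class $i$ is taken from $x^{i+j}$. Each $z^j$ is uniform among the tuples containing a particular vertex of $x^0$, so with probability at least $1/2$ no $z^j$ lies in $R$. With probability $1-o(1)$ the $x^j$ are distinct and not in $P$. For a choice with both properties, replacing the $x^j$ by the $z^j$ reduces the number of members of $R \sm P$ in the frame. We repeat this until none remain.
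\end{proof}

\section{Rainbow matchings and tuples of small degree} \label{sec:small}

In this section we deal with the case $s \leq \log^2 n$. The rainbow matching we need is supplied by the next proposition, which also follows from a theorem of Lu and Yu~\cite{LY}. We give a short proof by the method of~\cite[Lemma 2.2]{BM}, which in turn develops an argument of Pokrovskiy.

\begin{proposition} \label{prop:rainbow}
Let $t \leq 2\log^2 n$, and let $R_1, \dots, R_t$ be subsets of one side, each of measure at least $(t-1/2)/n$. Then there are pairwise-disjoint tuples $w_1 \in R_1, \dots, w_t \in R_t$.
\end{proposition}

\begin{proof}
For $j = t, t-1, \dots, 1$ we reserve at most one vertex, as follows. Let $R'_j$ consist of the members of $R_j$ which avoid all vertices reserved so far, so $\mu(R'_j) \geq 1/(2n)$. If $R'_j$ has density at least $n^{-1/2}$ at some vertex, then reserve one such vertex $v_j$.

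Now for $j = 1, \dots, t$ choose $w_j \in R'_j$ disjoint from $w_1, \dots, w_{j-1}$. If $v_j$ was reserved, then the earlier tuples avoid $v_j$ and meet a proportion at most $kt/n < n^{-1/2}$ of the tuples containing it. If not, then the members of $R'_j$ which meet an earlier tuple have measure at most $ktn^{-3/2} < 1/(2n)$. So the choice is always possible.
\end{proof}

\begin{lemma} \label{lem:small}
If $\sigma_I(H) \geq 1$ and $s \leq \log^2 n$, then $H$ has a perfect matching.
\end{lemma}

\begin{proof}
Call a tuple $w$ \emph{low} if $d(w) \leq n^{-1/2}$, and let $A \subseteq X$ and $B \subseteq Y$ be the sets of low tuples. By~\eqref{eq:ore}, each member of $A$ is adjacent to each member of $B$. We first show that
\begin{enumerate}[(a)]
\item $n\mu(A)$ and $n\mu(B)$ are at most $s+o(1)$, and
\item there is a frame $F_0$ with $O(\log^2 n)$ low tuples such that, in any frame differing from $F_0$ in $O(\log^2 n)$ tuples, every obstruction $(S,T)$ has $S \subseteq A$ or $T \subseteq B$.
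\end{enumerate}
For this we may assume that $d(x^*) = \delta$ for some $x^* \in X$. Every $y \in \nG(x^*)$ has $\nd(y) \leq \delta$. So $B \subseteq \Gamma(x^*)$, and counting non-adjacent pairs between $A$ and $\nG(x^*)$ gives $\mu(A)(1-\delta-n^{-1/2}) \leq \delta$. This proves (a).

By Proposition~\ref{prop:conc} there is a frame $F_0$ which contains at least $\frac34\sqrt{n}$ neighbours of every tuple that is not low, and which has $O(\log^2 n)$ members in each of $A$, $\Gamma(x^*)$ and the sets $\nG(y)$ with $y \in \nG(x^*)$. Consider an obstruction as in (b) with $S \not\subseteq A$ and $T \not\subseteq B$. Then $|S|, |T| \leq n - \sqrt{n}/2$, and so $|S|,|T| > \sqrt{n}/2$. It follows that $T$ contains some $y \in \nG(x^*)$, and then $S \subseteq \nG(y)$ is too large. This proves (b).

Call a vertex \emph{forced} if $A \cup B$ has density at least $1-n^{-1/4}$ there, and let $Q_X$ and $Q_Y$ be the sets of forced vertices on the two sides. By (a), the density of $A \cup B$ exceeds $1/(2k)$ at only $O(\log^2 n)$ vertices. Inclusion--exclusion gives $n\mu(A) \geq |Q_X|(1-n^{-1/4}) - |Q_X|^2/n$, so $|Q_X| \leq s+o(1)$, and the same holds for $Q_Y$. As (a) and (b) are symmetric in the two sides, we may now assume that $t := |Q_X|-|Q_Y| \geq 0$.

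Greedily choose $|Q_X|$ disjoint low tuples, one through each vertex of $Q_X$. For each of them, the neighbours which avoid $Q_Y$ have measure at least $(s-|Q_Y|)/n \geq (t-1/2)/n$. So by Proposition~\ref{prop:rainbow} we can match $t$ of them to disjoint neighbours which avoid $Q_Y$. Next greedily choose $|Q_Y|$ further disjoint low tuples, one through each vertex of $Q_Y$, and match them to the remaining tuples chosen from $A$. Finally, while there is an uncovered vertex at which $A \cup B$ has density greater than $1/(2k)$, cover it by a tuple which is not low and is disjoint from all earlier choices. This is possible since the vertex is not forced.

We have chosen a set $P$ of $O(\log^2 n)$ disjoint tuples. Apply Proposition~\ref{prop:repair} to $F_0$ with $R = A \cup B$. All low tuples of the resulting frame lie in $P$, so they are covered by our matching. An obstruction with $S \subseteq A$ or $T \subseteq B$ would therefore have $|S|+|T| \leq n$, which is absurd. By (b) the frame has no obstruction.
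\end{proof}

\section{From obstructions to a colouring} \label{sec:colour}

Throughout this section and the next we assume that $\sigma_I(H) \geq 1$ and that $H$ has no perfect matching. By Lemma~\ref{lem:small} we then have $s > \log^2 n$. Fix $\eps > 0$ sufficiently small in terms of $k$. In this section implicit constants do not depend on $\eps$.

For tuples $w$ and $w'$ on the same side let $\dist(w,w') := \mu(\Gamma(w) \triangle \Gamma(w'))$. This is a pseudometric on each side, and \emph{balls} are closed balls with respect to it. Let $\mathcal{R}$ be the family of all subsets of a side which are Boolean combinations of two sets, each a neighbourhood or a ball. A frame $F$ is \emph{typical} if
$$\big||F \cap R| - n\mu(R)\big| \leq \eps(n\mu(R)+s) \quad \mbox{for every } R \in \mathcal{R},$$
and \emph{very typical} if this holds with $\eps/2$ in place of $\eps$. Since $|\mathcal{R}| = n^{O(1)}$, Proposition~\ref{prop:conc} shows that almost all frames are very typical. A frame which differs from a very typical frame in $o(s)$ tuples is typical.

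Our first lemma says that the obstructions in typical frames come in at most two kinds.

\begin{lemma} \label{lem:kinds}
There are disjoint sets $A_1, A_2 \subseteq X$ and disjoint sets $B_1, B_2 \subseteq Y$ such that every obstruction $(S,T)$ in a typical frame has $S \subseteq A_i$ and $T \subseteq B_i$ for some $i$. Moreover, the following hold for $i=1$, and also for $i=2$ unless $A_2 = B_2 = \emptyset$.
\begin{enumerate}[(i)]
\item Both $\mu(A_i)$ and $\mu(B_i)$ are at least $0.8\delta$, and one of them is at least $1-8\delta$.
\item For $x \in A_i$ and $y \in B_i$, both $\mu(\Gamma(x) \cap B_i)$ and $\mu(\Gamma(y) \cap A_i)$ are $O(\eps\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(S,T)$ be an obstruction in a typical frame $F$, and suppose that $|S| \leq |T|$ (the other case is symmetric). Write $|S| = \gamma n$. Each $x \in S$ has fewer than $\gamma n$ neighbours in $F$, so $\delta \leq d(x) \leq \gamma/(1-2\eps) \leq 0.51$. Each $y \in T$ has at least $\gamma n$ non-neighbours in $F$. Together with~\eqref{eq:ore} this gives
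\begin{equation} \label{eq:gamma}
(1-O(\eps))\gamma \leq \nd(y) \leq d(x) \leq (1+O(\eps))\gamma \quad \mbox{for all } x \in S,\ y \in T.
\end{equation}
We claim that $\gamma \leq 6\delta$. Otherwise $\delta < 0.1$, and a tuple $w$ with $d(w) = \delta$ has fewer than $|S|$ neighbours in $F$. If $w \in X$ then $w$ has a non-neighbour $y \in T$, and $\nd(y) \leq \delta$. If $w \in Y$ then $w$ has a non-neighbour $x \in S$, and $d(x) \geq 0.9$. Both contradict~\eqref{eq:gamma}, which proves the claim.

By~\eqref{eq:gamma} and typicality, it follows that each $x \in S$ has $O(\eps s)$ non-neighbours in $F \sm T$, and each $y \in T$ has $O(\eps s)$ non-neighbours in $F \sm S$. Any member of $\mathcal{R}$ which meets $F$ in $O(\eps s)$ tuples has measure $O(\eps\delta)$. So there is a number $\eta = O(\eps\delta)$, the same for all obstructions, such that $S$ and $T$ have diameter at most $\eta$, and all $x \in S$ and $y \in T$ satisfy the following symmetric conditions.
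\begin{enumerate}[(a)]
\item The numbers $\nd(x)$ and $\nd(y)$ are both at least $0.9\delta$, their sum is at least $0.9$, and one of them is at least $1-7\delta$.
\item Outside a set of measure at most $\eta$, every member of $\nG(y)$ is within distance $\eta$ of $x$. The same holds with $x$ and $y$ interchanged.
\end{enumerate}

Call a pair $(x,y)$ \emph{tight} if it lies in $S \times T$ for some obstruction in a typical frame. Let $(x,y)$ and $(x',y')$ be tight. If $\dist(x,x') \leq \delta/2$, then $\mu(\nG(x) \cap \nG(x')) \geq 0.4\delta > 2\eta$ by (a), and so $\dist(y,y') \leq 2\eta$ by (b). The same holds with the sides interchanged. So either both distances are at most $2\eta$, or both exceed $\delta/2$. As $4\eta < \delta/2$, the first alternative defines an equivalence relation on tight pairs.

Choose a representative $(x_i,y_i)$ of each equivalence class, and let $A_i$ and $B_i$ be the balls of radius $2\eta$ about $x_i$ and $y_i$. Balls from different classes are disjoint. All pairs from one obstruction are equivalent, so each obstruction has $S \subseteq A_i$ and $T \subseteq B_i$ for some $i$. By (b) we have $\mu(A_i) \geq \nd(y_i)-\eta$ and $\mu(B_i) \geq \nd(x_i)-\eta$. This gives (i), and also $\mu(A_i)+\mu(B_i) > 2/3$, so there are at most two classes. There is at least one, and if there is only one we set $A_2 = B_2 = \emptyset$.

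For (ii), let $A' := \nG(y_i) \cap A_i$, so $\mu(A') \geq 0.8\delta$. Each $y \in B_i$ has $\mu(\Gamma(y) \cap A') \leq 2\eta$, so it is non-adjacent to at least half of $A'$. Each $x \in A'$ has $\mu(\nG(x) \cap \Gamma(x_i)) \leq 2\eta$. Counting non-adjacent pairs between $A'$ and $\Gamma(x_i) \cap B_i$ gives $\mu(\Gamma(x_i) \cap B_i) \leq 4\eta$. Hence $\mu(\Gamma(x) \cap B_i) \leq 6\eta$ for all $x \in A_i$. The other bound is symmetric.
\end{proof}

The estimates above have errors of order $\eps\delta$. The next lemma reduces the error in the most important one to $1/(2n)$. The point is that any excess would force many edges between $A_i$ and $B_i$, and these would more than compensate for it.

\begin{lemma} \label{lem:excess}
For $i \in \{1,2\}$ we have $n(\mu(A_i)+\mu(B_i)-1) \leq 1/2$.
\end{lemma}

\begin{proof}
Suppose that $q := n(\mu(A_1)+\mu(B_1)-1) > 1/2$; the case $i=2$ is the same. For a frame $F$ let $\Delta := |F \cap A_1|+|F \cap B_1|-n$. Let $G_F$ be the bipartite graph of adjacent pairs between $F \cap A_1$ and $F \cap B_1$, let $N$ be its number of edges, and let $\nu$ be its matching number. An obstruction within $(A_1,B_1)$ gives a vertex cover of $G_F$ of size $\Delta-1$. An obstruction within $(A_2,B_2)$ gives $\Delta \leq -1$. Therefore
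\begin{equation} \label{eq:window}
\mbox{no typical frame has } 0 \leq \Delta \leq \nu.
\end{equation}
A switch changes each of $\Delta$ and $\nu$ by at most $2$, and for a random frame $\Ex \Delta = q$.

Let $\zeta$ be the product measure of the set of adjacent pairs in $A_1 \times B_1$. If $(x,y) \in A_1 \times B_1$ is non-adjacent, then $d(x)+d(y) \geq 1$ implies that
$$\mu(\Gamma(x) \cap B_1)+\mu(\Gamma(y) \cap A_1) \geq q/n.$$
By Lemma~\ref{lem:kinds} this applies to at least half of the pairs in $A_1 \times B_1$. Averaging gives $q/(2n) \leq \zeta/\mu(A_1)+\zeta/\mu(B_1) \leq 4\zeta/\delta$, so $\Ex N = n^2\zeta \geq qs/8$. For typical $F$ the graph $G_F$ has maximum degree $O(\eps s)$, and hence $\Ex \nu = \Omega(q/\eps)$. In particular $\Ex(\Delta-\nu) \leq -5k$.

The joint distribution of two distinct tuples on one side of a random frame is at most $1+O(1/n)$ times the product distribution. Using Lemma~\ref{lem:kinds}(ii) for pairs of edges which share an end, we obtain
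$$\Ex N^2 \leq (1+O(\eps s))\,\Ex N + (1+O(1/n))(\Ex N)^2.$$
So $\Prob(N=0) = O(\eps)$ by Chebyshev's inequality.

Let $\mathcal{C}$ be given by Proposition~\ref{prop:connect} for the family of very typical frames. Some $F_1 \in \mathcal{C}$ has $\Delta-\nu \leq -4k$. We claim that there are $F_0 \in \mathcal{C}$ and an adjacent pair $(x,y) \in A_1 \times B_1$ such that $\Delta \geq 0$ after inserting $\{x,y\}$ into $F_0$. Insertion takes at most $k$ switches, so this is clear if some member of $\mathcal{C}$ has $\Delta \geq 2k$. Otherwise, since $\Delta$ is an integer with positive mean, we have $\Prob(\Delta \geq 0) \geq 1/(2k+1)-o(1)$. Then some $F_0 \in \mathcal{C}$ has $\Delta \geq 0$ and $N \geq 1$, and we take $(x,y)$ to be an edge of $G_{F_0}$.

Join $F_0$ to $F_1$ by switches within $\mathcal{C}$, and insert $\{x,y\}$ into every frame of this sequence. Consecutive frames now differ in $O(1)$ tuples, so they can be joined by $O(1)$ switches which do not involve $x$ or $y$. We obtain a sequence of typical frames, each one switch from the next, all with $\nu \geq 1$. The first has $\Delta \geq 0$ and the last has $\Delta \leq \nu$. But by~\eqref{eq:window}, a frame of the sequence with $\Delta \geq 0$ has $\Delta \geq \nu+1 \geq 2$, so its successor also has $\Delta \geq 0$. Hence the last frame contradicts~\eqref{eq:window}.
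\end{proof}

We can now define the colouring. Given $\phi : X \cup Y \to \{0,1\}$, the \emph{imbalance} of a frame $F$ is
$$\Delta(F) := \sum_{x \in F \cap X} \phi(x) - \sum_{y \in F \cap Y} \phi(y).$$

\begin{lemma} \label{lem:colour}
There is a colouring $\phi : X \cup Y \to \{0,1\}$ such that
\begin{enumerate}[(i)]
\item $|\Ex\Delta| \leq 1/2$ for a random frame,
\item the mean of $\phi$ on each side lies between $\delta/2$ and $\min\{9\delta, 1/2+1/n\}$, and
\item every typical frame $F$ has $\Delta(F) \neq 0$, and $\Delta(F) \neq \phi(x)-\phi(y)$ for all adjacent $x \in F \cap X$ and $y \in F \cap Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give colour $1$ to $A_1 \cup B_2$ and colour $0$ to $A_2 \cup B_1$. As the colours of the other tuples vary, $\Ex\Delta$ ranges from $n(\mu(A_1)+\mu(B_1)-1)$ to $n(1-\mu(A_2)-\mu(B_2))$ in steps of at most $1$. By Lemma~\ref{lem:excess} some choice satisfies (i).

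If $F$ has an obstruction $(S,T)$ within $(A_1,B_1)$, then $\Delta(F) \geq |S|+|T|-n = 1$. An adjacent pair $x,y \in F$ has at most one member in $S \cup T$, so the same count in $F \sm \{x,y\}$ gives $\Delta(F)-\phi(x)+\phi(y) \geq n-(n-1) = 1$. For an obstruction within $(A_2,B_2)$ both quantities are at most $-1$. This proves (iii).

Swapping the two colours preserves (i) and (iii), so we may assume that the mean on $X$ is at most $1/2$. The two means differ by at most $1/(2n)$, and (ii) follows from Lemma~\ref{lem:kinds}(i).
\end{proof}

\section{Colourings which cannot be balanced} \label{sec:balance}

Fix $\phi$ as in Lemma~\ref{lem:colour}. For $i \in [k]$, choose two disjoint tuples at random on the side of $V_i$, and let $\rho_i$ be the probability that switching their vertices in $V_i$ changes the sum of their colours. Let $\rho := \max_i \rho_i$. Such a change needs one of the four tuples involved to have colour $1$, so $\rho = O(\delta)$.

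We first show that $\phi$ is close to linear when $\rho$ is small. This is a simple form of direct sum testing~\cite{DG}; Kupavskii and Popova~\cite{KP} used a related anticoncentration argument for rainbow matchings.

\begin{proposition} \label{prop:linear}
For each side there are an integer $c = O(1)$ and a set $U$ of vertices such that $\phi(w) = c+|w \cap U|$ for all tuples $w$ on that side outside a set of measure $O(\rho+1/n)$.
\end{proposition}

\begin{proof}
Choose tuples $u, z, w$ on the side independently at random. Write $w_i$ for the vertex of $w$ in $V_i$, and $u[v]$ for the tuple obtained from $u$ by substituting the vertex $v$ in its class. Change $z$ into $w$ one class at a time, and let $z^i$ be the tuple just before $z_i$ is replaced by $w_i$. Then $z^i$ and $u[w_i]$ are independent and uniform. So with probability at least $1-\rho-k/n$ they are disjoint and
$$\phi(z^i[w_i]) - \phi(z^i) = \phi(u[w_i]) - \phi(u[z_i]).$$
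Summing over $i$ gives $\phi(w) = \phi(z) - \sum_i \phi(u[z_i]) + \sum_i \phi(u[w_i])$ with probability $1-O(\rho+1/n)$. Fix $u$ and $z$ for which this bound holds, and let $U := \{v : \phi(u[v]) = 1\}$.
\end{proof}

If $\rho n$ is large, then we have enough switches to correct any imbalance, except for its parity.

\begin{lemma} \label{lem:many}
There is a constant $K_0 = K_0(k)$ such that, if $\rho \geq K_0/n$, then adjacent tuples have the same colour, and there is a set $W$ of odd size with $\phi(w) \equiv |w \cap W| \pmod 2$ for every tuple $w$.
\end{lemma}

\begin{proof}
Choose $i$ with $\rho_i = \rho$. Take a random frame, and on the side of $V_i$ form $\lfloor n/2 \rfloor$ disjoint pairs of its tuples at random. Conditioning on one or two tuples changes the distribution of two others by $O(1/n)$ in total variation. So if a bounded function of a tuple, or of a pair, is non-zero with probability $O(\rho)$, then its sum over the tuples, or over the pairs, has variance $O(\rho n)$. A linear function has the same sum over every frame, so Proposition~\ref{prop:linear} shows that $\Delta$ has variance $O(\rho n)$. Also, switching a given pair in $V_i$ increases $\Delta$ with probability $\rho/2$ and decreases it with probability $\rho/2$. By Chebyshev's inequality, for large $K_0$ there is a very typical frame with $|\Delta| \leq (\rho n)^{2/3}$ which has at least $\rho n/5$ increasing pairs and at least $\rho n/5$ decreasing pairs.

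Let $P$ be a set of at most two disjoint tuples, and let $j \in \{-1,1\}$. Insert $P$, and discard the $O(1)$ pairs which were disturbed or which contain a member of $P$. The switches of the other pairs act independently, and each changes $\Delta$ by $1$ or $2$ in a known direction. So with $(\rho n)^{2/3}+O(1)$ of them we reach a frame which contains $P$ and has $\Delta \in \{0,j\}$. Since $\rho n = O(s)$, we have made $o(s)$ changes. Hence this frame is typical, even after one more switch, and Lemma~\ref{lem:colour}(iii) shows that it has $\Delta = j$.

If adjacent tuples $x$ and $y$ had different colours, then taking $P = \{x,y\}$ and $j = \phi(x)-\phi(y)$ would contradict Lemma~\ref{lem:colour}(iii). Similarly, no switch changes the sum of the colours by $\pm 1$. Otherwise we could let $P$ consist of its two tuples, and choose $j$ so that performing the switch gives $\Delta = 0$.

Now let $v$ and $v'$ be distinct vertices of one class. We have shown that the parity of $\phi(u[v])-\phi(u[v'])$ is the same for any two disjoint tuples $u$. Any two tuples are disjoint from a third on their side, so this parity does not depend on $u$. Thus, modulo $2$, the colour of a tuple is a sum of contributions from its vertices, which gives the set $W$. Every frame has $\Delta \equiv |W| \pmod 2$, and we have found one with $\Delta = 1$, so $|W|$ is odd.
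\end{proof}

If $\rho n$ is bounded then we again find a set $W$ of odd size, but now $H$ may have \emph{odd} edges, meaning edges with an odd number of vertices in $W$. The next lemma restricts them. Given a set $U$ of vertices, we write $p_i := |U \cap V_i|$. We write $e_t(I)$ for the $t$th elementary symmetric polynomial in $(p_i)_{i \in I}$, and define $e_t(J)$ likewise.

\begin{lemma} \label{lem:few}
If $\rho < K_0/n$, then there are disjoint sets $U$ and $Z$ of vertices, whose union $W$ has odd size, and positive integers $g_X$ and $g_Y$ with the following properties.
\begin{enumerate}[(i)]
\item We have $|Z| = O(\log n)$, and $p_ip_j = O(n)$ for distinct classes $V_i$ and $V_j$ on the same side. If $Z$ meets $V_i$, then $p_j = \Omega(n/\log^2 n)$ for another class $V_j$ on that side.
\item We have $\phi(w) \equiv |w \cap W| \pmod 2$ outside a set of measure $o(1/n)$.
\item Every odd edge $x \cup y$ satisfies one of
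\begin{align*}
|x \cap U| - |y \cap U| + |(x \cup y) \cap Z| &\geq g_X+2,\\
|y \cap U| - |x \cap U| + |(x \cup y) \cap Z| &\geq g_Y+2.
\end{align*}
\item Suppose that $\Ex\Delta = o(1)$. If $g_Y = 1$, then $e_2(J) \leq (1/2+o(1))n$ and $e_2(I) = o(n)$. The same holds with the sides interchanged.
\item If each side has a class with $p_i = n/2$, then no edge is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf A linear model.} We first find, on each side, a set $U_0$ such that $\phi(w) = |w \cap U_0|$ outside a set of measure $O(1/n)$. Apply Proposition~\ref{prop:linear} and take complements within classes where necessary. Outside such a set we get $\phi(w) = c+\sum_i \pm |w \cap U_i|$, where $U_i \subseteq V_i$ and $|U_i| \leq n/2$. The tuples which avoid every $U_i$ have measure at least $2^{-k}$, so $c \in \{0,1\}$. Suppose that $c=0$. If $U_i$ has a minus sign then all tuples meeting $U_i$ and no other $U_j$ are exceptions, so $|U_i| = O(1)$. We may then let $U_0$ be the union of the sets with a plus sign. If $c=1$, then the same argument gives a set $U^*$ which represents $1-\phi$. Since $1-\phi$ has mean at least $1/3$, some class $V_i$ contains $\Omega(n)$ vertices of $U^*$. Tuples with two vertices in $U^*$ are exceptions, so $|U^* \sm V_i| = O(1)$, and we may take $U_0 = V_i \sm U^*$.

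Now choose $U_0 \subseteq V(H)$ to minimise the measure of
$$\mathcal{E} := \{w \in X \cup Y : \phi(w) \neq |w \cap U_0|\},$$
so $\mu(\mathcal{E}) = O(1/n)$. Put $\theta := 1/\log n$, let $Z$ be the set of vertices at which $\mathcal{E}$ has density at least $\theta$, and let $U := U_0 \sm Z$. Then $|Z| = O(1/\theta)$. All tuples with two vertices in $U$ lie in $\mathcal{E}$, so $p_ip_j = O(n)$ for distinct classes on one side. Consequently the tuples with at least three vertices in $U$ have measure $O(n^{-3/2})$.

Define the \emph{residual} of a tuple by $r(x) := \phi(x)-|x \cap U|$ for $x \in X$ and $r(y) := |y \cap U|-\phi(y)$ for $y \in Y$. A tuple which avoids $Z$ has non-zero residual exactly when it lies in $\mathcal{E}$. For every frame $F$ we have
\begin{equation} \label{eq:residual}
\Delta(F) = \sum_{w \in F} r(w) - \tau, \quad \mbox{where } \tau := \sum_{j \in J} p_j - \sum_{i \in I} p_i.
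\end{equation}

\medskip \noindent {\bf The available residuals.} For an integer $c \neq 0$, let $m_c/n$ be the measure of the set of tuples which avoid $Z$ and have residual $c$. Let $L := \{c \neq 0 : m_c \geq \sqrt{\theta}\}$, so $L \subseteq \{\pm 1, \pm 2\}$. Fix an integer $K = O(1)$ with $K \geq m_c+1$ for every $c$.

For $v \in Z$, let $R_v$ be the set of integers $c$ such that the tuples of residual $c$ have density at least $\theta^2$ at $v$. Only a proportion $O(1/n)$ of the tuples through $v$ have two vertices in $U$, so $\emptyset \neq R_v \subseteq \{-1,0,1\}$. We claim that $|R_v| \geq 2$. Otherwise $\phi(w) - |(w \sm \{v\}) \cap U_0|$ takes a single value for all but a proportion $O(\theta^2)$ of the tuples $w$ through $v$. By Lemma~\ref{lem:colour}(ii), at least a third of the tuples on this side avoid $U_0$. So at least a third of those through $v$ have no other vertex in $U_0$, and the value is $0$ or $1$. Placing $v$ in $U_0$ if and only if the value is $1$ would reduce the density of $\mathcal{E}$ at $v$ to $O(\theta^2)$ and affect no tuple avoiding $v$. This contradicts the choice of $U_0$.

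Consider the sumset
$$\mathcal{S} := \sum_{v \in Z} R_v + \sum_{c \in L} \{0, c, 2c, \dots, Kc\}.$$
For an edge $e = x \cup y$, define $\mathcal{S}_e$ in the same way with $Z \sm e$ in place of $Z$. We claim that
\begin{equation} \label{eq:missed}
\tau \notin \mathcal{S} \quad \mbox{and} \quad \tau+|x \cap U|-|y \cap U| \notin \mathcal{S}_e.
\end{equation}
To prove the second statement, write any $t \in \mathcal{S}_e$ as a sum of the above form, and build a set $P$ of disjoint tuples, starting from $\{x,y\}$. First, for each $c \in L$, add the required number of tuples of residual $c$ which avoid $Z$. This is possible since the candidates have measure at least $\sqrt{\theta}/n$, and each of the $O(1)$ vertices already used excludes measure at most $\theta/n$. Then, for each $v \in Z \sm e$, add a tuple which meets $Z$ exactly in $v$ and has the required residual from $R_v$. This is possible since only a proportion $O((\log n)/n) < \theta^2$ of the tuples through $v$ are excluded.

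By Markov's inequality some very typical frame has $O(1)$ members in $\mathcal{E}$. As $P$ covers $Z$, we may apply Proposition~\ref{prop:repair} to this frame with $R = \mathcal{E}$. This changes $O(\log n) = o(s)$ tuples, so it gives a typical frame $F \supseteq P$ in which every tuple outside $P$ has residual $0$. By~\eqref{eq:residual},
$$\Delta(F) - \phi(x)+\phi(y) = t-\tau-|x \cap U|+|y \cap U|,$$
and this is non-zero by Lemma~\ref{lem:colour}(iii). The first statement of~\eqref{eq:missed} follows in the same way, starting from $P = \emptyset$.

\medskip \noindent {\bf The shape of the sumset.} Take expectations in~\eqref{eq:residual}. The tuples through $v \in Z$ contribute their average residual, which is within $O(\theta^2)$ of a number $r_v$ in the convex hull of $R_v$. The tuples with two vertices in $Z$ have measure $o(1/n)$. Since $|Z|\theta^2 = o(1)$, we obtain
\begin{equation} \label{eq:mean}
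\tau+\Ex\Delta = \sum_{v \in Z} r_v + \sum_{c \in L} c\,m_c + o(1).
\end{equation}
Let $\tau^-$ and $\tau^+$ be the least and greatest members of $\mathcal{S}$. As $\tau$ is an integer and $|\Ex\Delta| \leq 1/2$, it follows that $\tau^- \leq \tau \leq \tau^+$. Each summand of $\mathcal{S}$ has at least two elements and is an arithmetic progression with difference $1$ or $2$. If some summand had difference $1$, then $\mathcal{S}$ would be an interval of integers, contrary to~\eqref{eq:missed}. Hence
$$R_v = \{-1,1\} \mbox{ for every } v \in Z, \quad \mbox{and} \quad L \subseteq \{-2,2\}.$$
So $\mathcal{S}$ consists of all integers between $\tau^-$ and $\tau^+$ with the parity of $|Z|$. Since $\tau \notin \mathcal{S}$ and $\tau \equiv |U| \pmod 2$, the set $W$ has odd size, and $g_X := \tau^+-\tau$ and $g_Y := \tau-\tau^-$ are positive.

\medskip \noindent {\bf Verifying the properties.} If $v \in Z$, then one of the two residuals in $R_v$ occurs only on tuples which meet $U$. So a proportion at least $\theta^2$ of the tuples through $v$ meet $U$, which completes the proof of (i). Also $r(w) \equiv |w \cap Z| \pmod 2$ outside a set of measure $O(\sqrt{\theta}/n+|Z|\theta^2/n+|Z|^2/n^2)$, which gives (ii).

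For (iii), let $e = x \cup y$ be an odd edge and let $h := |e \cap Z|$. Then $\mathcal{S}_e$ consists of all integers between $\tau^-+h$ and $\tau^+-h$ with the parity of $|Z|-h$. The number $\tau+|x \cap U|-|y \cap U|$ has this parity. By~\eqref{eq:missed} it is therefore at least $\tau^+-h+2$ or at most $\tau^-+h-2$, as required.

For (iv), note that the tuples in $Y$ which avoid $Z$ and have exactly two vertices in $U$ have measure $e_2(J)/n^2+o(1/n)$, and each has residual $1$ or $2$. Any other tuple which avoids $Z$ and has residual $2$ has three vertices in $U$. As $1 \notin L$, we get $m_2 = e_2(J)/n+o(1)$. Likewise $m_{-2} = e_2(I)/n+o(1)$. If $\Ex\Delta = o(1)$, then subtracting $\tau^-$ from~\eqref{eq:mean} gives
$$g_Y \geq 2m_2 + 2(K-m_{-2}) \cdot \mathbf{1}_{\{-2 \in L\}} - o(1).$$
So if $g_Y = 1$ then $m_2 \leq 1/2+o(1)$ and $-2 \notin L$, whence $m_{-2} = o(1)$. The case $g_X = 1$ is symmetric.

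Finally, assume the hypothesis of (v). If $U$ had a vertex outside the two given classes, then $\mathcal{E}$ would have density at least $1/2$ there, so this vertex would lie in $Z$. Hence $\tau = 0$, every tuple has at most one vertex in $U$, and $L = \emptyset$. It follows that $g_X = g_Y = |Z|$, so neither inequality in (iii) can hold.
\end{proof}

We now combine the two cases into the main result of this section. Given $W$, let $\dodd(w)$ be the measure of the set of tuples which form an odd edge with $w$. Let $\alpha$ and $\beta$ be the measures of the sets of tuples in $X$ and in $Y$, respectively, with an odd number of vertices in $W$. If $x_i \in X$ and $y_i \in Y$ satisfy $|x_i \cap W| \equiv |y_i \cap W| \equiv i \pmod 2$ for $i \in \{0,1\}$, then
\begin{equation} \label{eq:degrees}
\begin{aligned}
d(x_0) &\leq 1-\beta+\dodd(x_0), & d(x_1) &\leq \beta+\dodd(x_1),\\
d(y_0) &\leq 1-\alpha+\dodd(y_0), & d(y_1) &\leq \alpha+\dodd(y_1).
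\end{aligned}
\end{equation}

\begin{lemma} \label{lem:key}
Suppose that $\sigma_I(H) \geq 1$ and that $H$ has no perfect matching, and let $\ell := \max\{|I|,|J|\}$. Then there are a set $W$ of odd size and tuples $x_0,x_1,y_0,y_1$ with the above parities such that
\begin{enumerate}[(i)]
\item neither $x_0 \cup y_1$ nor $x_1 \cup y_0$ is an edge,
\item the sum $D$ of the values of $\dodd$ on these four tuples is at most $(2c_\ell+o(1))n^{-3/2}$, and $D=0$ if $\ell=2$, and
\item if $d_I(H)+d_J(H) \geq 1$, then no edge is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho \geq K_0/n$, then Lemma~\ref{lem:many} gives a set $W$ for which no edge is odd, and we take $x_i$ and $y_i$ to be any tuples of colour $i$. So we may assume that Lemma~\ref{lem:few} applies.

The tuples which meet $Z$, have two vertices in $U$, or are exceptions to Lemma~\ref{lem:few}(ii) have measure $O((\log n)/n)$. Each colour has measure at least $\delta/2 > (\log^2 n)/(2n)$ on each side. So we may choose $x_i$ and $y_i$ to avoid $Z$ and to have exactly $i$ vertices in $U$. By Lemma~\ref{lem:few}(iii), if $x_i \cup y$ is an odd edge then
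\begin{equation} \label{eq:oddnbr}
|y \cap Z| \geq 2 \quad \mbox{or} \quad |y \cap W| \geq i+g_Y+2.
\end{equation}
This gives (i). It also shows that $\dodd(x_i) = 0$ when $|J| \leq 2$, because in that case Lemma~\ref{lem:few}(i) prevents $Z$ from meeting two classes on the side $Y$. The same applies to $y_i$, so $D=0$ if $\ell=2$.

By Lemma~\ref{lem:few}(i), all $y$ satisfying~\eqref{eq:oddnbr}, apart from a set of measure $O((\log^2 n)/n^2)$, avoid $Z$ and have exactly three vertices in $U$. Such a $y$ satisfies~\eqref{eq:oddnbr} only if $i=0$ and $g_Y=1$. Arguing in the same way for $y_0$ and $y_1$, we find that
\begin{equation} \label{eq:D}
D \leq \frac{e_3(J)}{n^3} \cdot \mathbf{1}_{\{g_Y=1\}} + \frac{e_3(I)}{n^3} \cdot \mathbf{1}_{\{g_X=1\}} + o(n^{-3/2}).
\end{equation}
In particular $D = O(n^{-3/2})$. Applying $\sigma_I(H) \geq 1$ to the two non-edges in (i), and using~\eqref{eq:degrees}, gives $|\alpha-\beta| = O(n^{-3/2})$. So $\Ex\Delta = o(1)$ by Lemma~\ref{lem:few}(ii), and we may use Lemma~\ref{lem:few}(iv).

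Maclaurin's inequality for $b \geq 3$ non-negative variables states that $e_3 \leq \binom{b}{3}\big(e_2/\binom{b}{2}\big)^{3/2} = 2c_b(2e_2)^{3/2}$. For fewer variables $e_3 = 0$. So if $g_Y=1$ then $e_3(J) \leq (2c_\ell+o(1))n^{3/2}$ and $e_3(I) = o(n^{3/2})$, and symmetrically if $g_X=1$. In every case~\eqref{eq:D} gives (ii).

Finally, suppose that $d_I(H)+d_J(H) \geq 1$. By~\eqref{eq:degrees},
$$\min\{\alpha,1-\alpha\}+\min\{\beta,1-\beta\} \geq 1-D,$$
so both $\alpha$ and $\beta$ are $1/2+O(n^{-3/2})$. On the other hand,
$$1-2\alpha = \prod_{i \in I} \Big(1-\frac{2|W \cap V_i|}{n}\Big).$$
Choose $i \in I$ with $p_i$ largest. By Lemma~\ref{lem:few}(i), every other class on this side has $O(\sqrt{n})$ vertices in $W$, and so $Z \cap V_i = \emptyset$. All other factors of the product are $1-o(1)$, so $|n-2p_i| = O(n^{-1/2})$, that is, $p_i = n/2$. The same holds on the other side, and (iii) follows from Lemma~\ref{lem:few}(v).
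\end{proof}

\section{Proofs of Theorems~\ref{thm:min} and~\ref{thm:ore}} \label{sec:proofs}

Theorem~\ref{thm:min} and the upper bounds in Theorem~\ref{thm:ore} follow quickly from Lemma~\ref{lem:key}. For the lower bound we optimise Example~\ref{ex:mixed}.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Suppose that $H$ has no perfect matching. Since $\sigma_I(H) \geq d_I(H)+d_J(H) \geq 1$, Lemma~\ref{lem:key} gives a set $W$ of odd size for which no edge is odd. By~\eqref{eq:degrees} we have $d_I(H) \leq \min\{\beta,1-\beta\}$ and $d_J(H) \leq \min\{\alpha,1-\alpha\}$. Hence $\alpha = \beta = d_I(H) = d_J(H) = 1/2$. Each $x \in X$ is therefore adjacent to every $y \in Y$ for which $|(x \cup y) \cap W|$ is even, so $H$ is the divisibility barrier defined by $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ore}]
Let $H$ have no perfect matching. For the upper bounds we may assume that $\sigma_I(H) \geq 1$. By Lemma~\ref{lem:key}(i) and~\eqref{eq:degrees},
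$$2\sigma_I(H) \leq d(x_0)+d(y_1)+d(x_1)+d(y_0) \leq 2+D,$$
and both upper bounds follow from Lemma~\ref{lem:key}(ii).

For the lower bound we may assume that $|J| = \ell \geq 3$. Let $p$ be the least positive integer with $\ell(\ell-1)p^2 \geq n+7c_\ell\sqrt{n}$, so the two sides of this inequality differ by $O(\sqrt{n})$. In Example~\ref{ex:mixed}, let $U$ meet the classes $V_j$ with $j \in J$ in $p+t, p-t, p, \dots, p$ vertices. Then $2e_2(J) = \ell(\ell-1)p^2-2t^2$, so we may choose an integer $t = O(n^{1/4})$ for which
$$2e_2(J) = n+7c_\ell\sqrt{n}+O(n^{1/4}) \quad \mbox{and} \quad e_3(J) = (2c_\ell+o(1))n^{3/2}.$$
Since $|U| = O(\sqrt{n})$, inclusion--exclusion gives
$$\pi_1 = \frac{|U|}{n}-\frac{2e_2(J)}{n^2}+\frac{3e_3(J)}{n^3}+O(n^{-2}) \quad \mbox{and} \quad \pi_{\geq 3} = \frac{e_3(J)}{n^3}+O(n^{-2}).$$
So $\pi_{\geq 3} = (2c_\ell+o(1))n^{-3/2}$, and
$$g = \frac{|U|-1}{n}-\pi_1 = \frac{2e_2(J)-n}{n^2}-\frac{3e_3(J)}{n^3}+O(n^{-2}) = (c_\ell+o(1))n^{-3/2}.$$
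By~\eqref{eq:mixed} we conclude that $f(n) \geq 1+(c_\ell+o(1))n^{-3/2}$.
\end{proof}

\section{Concluding Remarks}

Aharoni, Georgakopoulos and Spr\"ussel stated their conjectures for all $n$. Example~\ref{ex:mixed} refutes the stronger one, but our proof of the weaker one needs $n$ to be large in terms of $k$, and we do not settle it for small $n$. The main difficulty is that our greedy arguments rely on a fixed tuple meeting only a small proportion of the others, which fails once $k$ is comparable to $n$. A natural next step would be to prove Theorem~\ref{thm:min} with $n_0$ independent of $k$.

It would also be interesting to know the exact value of $f(n)$ in Theorem~\ref{thm:ore}(ii), and in particular whether it is always attained by a mixed barrier when $n$ is large.

\end{document}
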